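# Coming down from infinity for singular multiplicative heat equations by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the a priori bound of Esquivel and Weber for $(\partial_t-\Delta)u=\beta u-u|u|^{m-1}+\sigma(u)\xi$ in the full subcritical regime. We keep their hypotheses on the model and on $\sigma$. The proof works for every $m>1$ and gives a smaller power of the model norm. The main point is that two coherent modelled distributions coincide at any point where their graphs touch, so the singular terms cancel there.

## 1. Introduction

Let $L=\partial_t-\Delta$ and $b(v)=\beta v-v|v|^{m-1}$. For a noise $\xi$ of parabolic regularity $\alpha-2$, with $\alpha\in(0,1)$, the theory of regularity structures [H] interprets $Lu=b(u)+\sigma(u)\xi$ as

$$Lu=b(u)+\mathcal R(\Xi\hat\sigma(U)),\qquad u=\mathcal RU. \tag{1.1}$$

All definitions are recalled in Section 2.

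**Theorem 1.** *Let $d\ge1$, $\alpha\in(0,1)$, $\gamma\in(2-\alpha,2)$, $k=\lceil\gamma/\alpha\rceil$, $\sigma\in C_b^k(\mathbb R)$, $\beta\in\mathbb R$ and $m>1$. Let $(\Pi,\Gamma)$ be a weakly admissible model of size $K\ge1$ on $O=(0,1)\times\mathbb R^d$. Let $U$ be coherent, $1$-periodic in space and locally in $\mathcal D^\gamma$ on $O$, and suppose that (1.1) holds weakly on $O$. Then*

$$\|u(t)\|_\infty\le C\big(t^{-\frac1{m-1}}+K^{\frac2{\alpha m}}\big),\qquad 0<t<1, \tag{1.2}$$

$$\|u(t)\|_\infty\le \limsup_{s\downarrow0}\|u(s)\|_\infty+C,\qquad 0<t\le T_0:=c_0K^{-2/\alpha}. \tag{1.3}$$

*The constants $C$ and $c_0\in(0,1)$ depend only on $d,\alpha,\gamma,m,|\beta|$ and $\|\sigma\|_{C_b^k}$.*

### Previous results

The best previous result is Theorem 1.1 of Esquivel and Weber [EW], stated for $d=1$. With $K=1+|||(\Pi,\Gamma)|||$, it gives (1.2) with $K^\theta$ in place of $K^{2/(\alpha m)}$, where

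$$\theta=\frac2{\alpha(m-m_*)},\qquad m_*=\frac{2-\alpha}{\alpha}\Big(\gamma-1+\frac{2\alpha}{\gamma+1}\Big),$$

provided $m_*<m\le(2-\alpha)/\alpha$. It also gives $\|u(t)\|_\infty\lesssim1+\|u_0\|_\infty$ up to a time depending on $K$ and $\|u_0\|_\infty$. These bounds exclude explosion in their construction of the stochastic Allen–Cahn flow, which we do not repeat.

Theorem 1 contains both statements. For the first, note that $m_*>1$ and $\theta>2/(\alpha m)$. For the second, having initial condition $u_0$ means that $u(s)-e^{s\Delta}u_0\to0$ uniformly [EW, §3.3], so the $\limsup$ in (1.3) is at most $\|u_0\|_\infty$. Section 6 explains how the model norm must be read when $2/\alpha$ is an integer.

Earlier, Chevyrev and Gubinelli [CG] treated a more general class of equations by scaling, but need a much larger $m$ for (1.1). Without damping, global bounds for $\alpha$ close to $1$ were proved in [CFW, SZZ].

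Esquivel and Schwarzfischer [ES] reached all $\alpha$, with no damping or linear damping; see also [SS]. They observed that the local theory is uniform over constant initial data, because shifting $\sigma$ preserves its norm. They then applied the classical comparison principle. That step needs a smooth model and the local form of its renormalised equation, and their local theory uses a contraction estimate. Neither is available under the hypotheses of [EW]: the model is not assumed to be a limit of smooth ones, and $\sigma$ has one derivative too few for the usual uniqueness argument.

### What is new

The new ingredient is a maximum principle that holds directly for rough models (Lemma 3). It is qualitative, so we never estimate a modelled norm of the large solution $U$. We only estimate barriers, which have size $O(1)$ up to an additive constant. For these, crude bounds and Schauder's fixed point theorem suffice.

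This removes all the main steps of [EW, §§2.2–3.7]:

- the explicit formulas for the action of the structure group on $\hat\sigma(U)$;
- the sharp small-scale estimates;
- the transport decomposition and its bookkeeping of exponents;
- the separate short-time theory.

We also need neither the weighted local theory nor the renormalised equation used in [ES]. The only substantial result on regularity structures that we quote is the reconstruction theorem, which is already needed to state (1.1). As by-products we obtain all $m>1$, the exponent $2/(\alpha m)$, and a time $T_0$ independent of the initial condition.

The use of shifts of $\sigma$ is due to [ES]. Replacing a test function by a nearby solution is an idea from viscosity theory [E, LS]. We rescale as in [CG], and use the classical barrier $t^{-1/(m-1)}$ as in [MW]. Lemmas 2, 7 and 8 are simple versions of estimates in [H, §§4–5], and we prove them in full.

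## 2. Setting

For $z=(t,x)$ put $\|z\|=\max(|t|^{1/2},|x|)$ and $\lambda z=(\lambda^2t,\lambda x)$. Let $B_r(z)$ be the open ball for this distance, and let
$$Q_r(z)=z+[-r^2,0]\times\{|x|\le r\}.$$
Put $\varphi_z^\lambda(y)=\lambda^{-d-2}\varphi(\lambda^{-1}(y-z))$. We omit $z$ when $z=0$. The letter $\varphi$ denotes any element of $C_c^\infty(B_1)$ with $\|\varphi\|_{C^2}\le1$. Degrees of polynomials and of multi-indices are parabolic.

**Symbols.** The *noise trees* are defined recursively as the symbols $\Xi X^\ell\prod_i\mathcal I\tau_i$, where $\ell\in\mathbb N^{1+d}$ and the $\tau_i$ are finitely many (possibly no) noise trees. Let $\mathcal A$ be the commutative algebra, with unit $\mathbf 1$, whose basis consists of the symbols $X^\ell\prod_i\mathcal I\tau_i$. The model space is $\mathcal A\oplus\Xi\mathcal A$, and $X=(X_1,\dots,X_d)$ denotes the spatial monomials.

Degrees are additive, with $|\Xi|=\alpha-2$, $|X^\ell|=|\ell|$ and $|\mathcal I\tau|=|\tau|+2$. Thus noise trees have degree at least $\alpha-2$, and symbols of $\mathcal A$ other than $\mathbf 1$ have degree at least $\alpha$. Let $n(\tau)$ be the number of $\Xi$'s in $\tau$. Let $\pi$ be the projection of $\mathcal A$ onto the span $\mathcal A_{<\gamma}$ of the symbols of degree $<\gamma$. For $a=\sum a_\tau\tau$ put
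$$[a]_h=\sum_\tau|a_\tau|h^{|\tau|},\qquad\text{so that}\qquad[aa']_h\le[a]_h[a']_h .$$

**Models.** A model consists of linear maps $\Pi_z$ into distributions and $\Gamma_{yz}$ on the model space, with $\Pi_z=\Pi_y\Gamma_{yz}$ and $\Gamma_{yz}\Gamma_{zz'}=\Gamma_{yz'}$. They satisfy, locally uniformly,

$$|\langle\Pi_z\tau,\varphi_z^\lambda\rangle|\lesssim\lambda^{|\tau|},\qquad[\Gamma_{yz}\tau]_h\lesssim h^{|\tau|}. \tag{2.1}$$

Here and below $0<\lambda\le1$ and $h=\|y-z\|$.

Each $\Gamma=\Gamma_{yz}$ lies in the standard structure group. It is multiplicative and fixes $\mathbf 1$ and $\Xi$. The difference $\Gamma\tau-\tau$ has degree lower than $|\tau|$, and $\Gamma\mathcal I\tau-\mathcal I\Gamma\tau$ is a polynomial of degree $<|\tau|+2$.

The model is *weakly admissible* if it is the usual polynomial model on the $X^\ell$ and
$$L\Pi_z\mathcal I\tau=\Pi_z\tau\qquad\text{for }|\tau|<0 .$$
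For $a\in\mathcal A$, the distribution $\Pi_za$ is then the continuous function $y\mapsto(\Gamma_{yz}a)_{\mathbf 1}$ [H, Proposition 3.28]. In particular $|(\Pi_za)(y)|\lesssim[a]_h$.

As in [EW], fix once and for all a smooth $\psi$ supported in $Q_1$ with $\int\psi=1$. Consider the following bounds for noise trees $\tau$:

$$\begin{aligned}|\langle\Pi_z\tau,\psi_z^\lambda\rangle|&\le K^{n(\tau)}\lambda^{|\tau|}&&\text{if }|\tau|\le0,\\ |(\Gamma_{yz}\mathcal I\tau)_{X^\ell}|&\le K^{n(\tau)}h^{|\tau|+2-|\ell|}&&\text{if }|\tau|<0.\end{aligned} \tag{2.2}$$

The model has *size $K$ on $O$* if (2.2) holds whenever $y,z\in O$, $Q_\lambda(z)\subset O$ and $\lambda,h\le\frac12$. One may take $K=1+|||(\Pi,\Gamma)|||$, with the norm of [EW, (2.14)]; see Section 6.

**Modelled distributions.** For $F$ with values in degrees $<\eta$, the space $\mathcal D^\eta$ on a given set is defined by the norm
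$$\|F\|_\eta=\sup_z[F(z)]_1+\sup_{0<h\le1}h^{-\eta}[F(y)-\Gamma_{yz}F(z)]_h .$$
If $U\in\mathcal D^\gamma$ takes values in $\mathcal A_{<\gamma}$, then $u=\mathcal RU=U_{\mathbf 1}$ is locally $\alpha$-Hölder, and $u(y)=(\Pi_zU(z))(y)+O(h^\gamma)$.

**Reconstruction theorem** [H, Theorem 3.10 and Lemma 6.7]. *Let $\eta>0$, and let $F$ be $\Xi\mathcal A$-valued and locally in $\mathcal D^\eta$ on an open set. There is a unique distribution $\mathcal RF$ on that set such that*
$$\langle\mathcal RF-\Pi_zF(z),\varphi_z^\lambda\rangle=O(\lambda^\eta)$$
*locally uniformly as $\lambda\to0$. The map $\mathcal R$ is linear and local. If $F\in\mathcal D^\eta(\mathbb R^{1+d})$, the bound is $C\|F\|_\eta\lambda^\eta$ for all $\lambda\le1$. Here $C$ depends on the model only through the constants in (2.1) on $B_2(z)$ for noise trees of degree $<\eta$.*

We may move the test function from $z$ to a nearby point $y$. Use $\Pi_z\tau=\Pi_y\Gamma_{yz}\tau$ and $\Pi_yF(y)-\Pi_zF(z)=\Pi_y(F(y)-\Gamma_{yz}F(z))$. Since all degrees are at least $\alpha-2$, this gives

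$$\begin{aligned}|\langle\Pi_z\tau,\varphi_y^\lambda\rangle|&\lesssim\lambda^{\alpha-2}(\lambda+h)^{|\tau|+2-\alpha},\\ |\langle\mathcal RF-\Pi_zF(z),\varphi_y^\lambda\rangle|&\lesssim\|F\|_\eta\,\lambda^{\alpha-2}(\lambda+h)^{\eta+2-\alpha}.\end{aligned}\tag{2.3}$$

**Coherence.** For $a\in\mathcal A_{<\gamma}$ put
$$\hat\sigma(a)=\pi\sum_{j<k}\frac{\sigma^{(j)}(a_{\mathbf 1})}{j!}(a-a_{\mathbf 1}\mathbf 1)^j .$$
We call $a$ *coherent* if $a=u\mathbf 1+u'\cdot X+\pi\mathcal I(\Xi\hat\sigma(a))$ for some $u\in\mathbb R$ and $u'\in\mathbb R^d$.

To see what this says, let $\tau=\Xi X^\ell\prod_i(\mathcal I\tau_i)^{n_i}$, with distinct $\tau_i$ and $|\mathcal I\tau|<\gamma$. Then $|\ell|\le1$, and comparing coefficients gives
$$a_{\mathcal I\tau}=\sigma^{(|\ell|+\sum n_i)}(u)\,(u')^\ell\prod_i\frac{(a_{\mathcal I\tau_i})^{n_i}}{n_i!}.$$
This is the recursion defining the coefficients $\Upsilon[\tau]/\tau!$ in [EW, (2.16)], so the two notions of coherence agree. A symbol $\mathcal I\tau$ of degree $\le1$ contains no $X$. Hence:

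> **(C)** A coherent element is determined by $(u,u')$. Its coefficients on the symbols $\mathcal I\tau$ of degree $\le1$ are determined by $u$ alone.

Put $\kappa=\gamma+\alpha-2\in(0,\alpha)$. If $U$ is locally in $\mathcal D^\gamma$, then $\Xi\hat\sigma(U)$ is locally in $\mathcal D^\kappa$ ([H, Theorem 4.16], or the proof of Lemma 7). A *solution with drift $f$* on an open set is a pointwise coherent $U$, locally in $\mathcal D^\gamma$, such that
$$Lu=f+\mathcal R(\Xi\hat\sigma(U)),$$
where $f$ is locally $\alpha$-Hölder. In Theorem 1 the drift is $f=b(u)$.

Lowering $\gamma$ within $(2-\alpha,2)$ and truncating $U$ preserves coherence. By uniqueness, it does not change $\mathcal R(\Xi\hat\sigma(U))$. The set of degrees is locally finite, so we assume from now on that **no noise tree has degree in $(0,\kappa)$**. We keep the original $k$, so $k\alpha\ge\gamma$. The space $\mathcal F=\Xi\mathcal A_{<\gamma}$ is now spanned by the noise trees of degree $\le0$.

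## 3. The maximum principle

Let $G$ be the heat kernel, and let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. Put
$$\rho=\delta_0-L(\chi G),\qquad\zeta=(\chi-\chi(2\,\cdot))G .$$
Both belong to $C_c^\infty(B_1)$, and $\int\rho=1$. By the scaling of $G$,

$$L\zeta=\rho^{1/2}-\rho,\qquad G=(1-\chi)G+\sum_{\lambda}\lambda^2\zeta^\lambda . \tag{3.1}$$

Sums over $\lambda$ run over $1,\frac12,\frac14,\dots$.

**Lemma 2 (pointwise Schauder estimate).** *Let $\nu\in(1,3)\setminus\{2\}$. Let $v$ be continuous on $B_2$, with $|v|\le A$ and*
$$|\langle Lv,\varphi_y^\lambda\rangle|\le A\lambda^{\alpha-2}(\lambda+\|y\|)^{\nu-\alpha}\qquad(y\in B_1).$$
*Then there is a polynomial $P$ of degree $<\nu$, with coefficients $\lesssim A$, such that $|v(y)-P(y)|\lesssim A\|y\|^\nu$ on $B_1$.*

*Proof.* Take $A=1$. By (3.1), on $B_1$ we have $v=\rho*v+\sum_\lambda v_\lambda$, where $v_\lambda=\lambda^2\zeta^\lambda*Lv$. The function $\rho*v$ has bounded derivatives, so Taylor's theorem applies to it. The hypothesis gives
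$$|\partial^\ell v_\lambda(y)|\lesssim\lambda^{\alpha-|\ell|}(\lambda+\|y\|)^{\nu-\alpha}.$$
Let $P_\lambda$ be the Taylor polynomial of $v_\lambda$ at $0$ of degree $<\nu$. Its coefficients are $O(\lambda^{\nu-|\ell|})$, hence summable in $\lambda$.

For $\lambda\le\|y\|$ we have
$$|v_\lambda(y)|+|P_\lambda(y)|\lesssim\lambda^\alpha\|y\|^{\nu-\alpha}+\sum_{|\ell|<\nu}\lambda^{\nu-|\ell|}\|y\|^{|\ell|}.$$
For $\lambda>\|y\|$, apply Taylor's theorem to $v_\lambda(\lambda\,\cdot)$, whose derivatives are $O(\lambda^\nu)$ on $B_1$. This gives
$$|v_\lambda(y)-P_\lambda(y)|\lesssim\lambda^\nu(\|y\|/\lambda)^{\lceil\nu\rceil}.$$
Both bounds sum to $O(\|y\|^\nu)$. ∎

**Lemma 3 (touching).** *Let $U$ and $W$ be solutions near $z$, for the same model and the same $\sigma$, with drifts $f$ and $g$. Suppose that $u(z)=w(z)$, and that $u\le w$ on $Q_r(z)$ for some $r>0$. Then $f(z)\ge g(z)$.*

*Proof.* The constants in this proof may depend on $U$ and $W$. Take $z=0$ and put $v=u-w$.

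By (C), $U(0)-W(0)$ equals $(u'(0)-w'(0))\cdot X$ plus symbols of degree $>1$. Hence
$$v(0,x)=(u'(0)-w'(0))\cdot x+o(|x|).$$
Since $v(0,x)\le0$ for small $x$, we get $u'(0)=w'(0)$. By (C) again, $U(0)=W(0)$.

Therefore $F=\Xi\hat\sigma(U)-\Xi\hat\sigma(W)$ vanishes at $0$. With $c=f(0)-g(0)$ we have
$$L(v-ct)=\mathcal RF+(f-g-c).$$
The last term is $O(\|y\|^\alpha)$ at $y$, and $\alpha>\kappa$. So (2.3) gives, for small $y$ and $\lambda$,

$$|\langle L(v-ct),\varphi_y^\lambda\rangle|\lesssim\lambda^{\alpha-2}(\lambda+\|y\|)^{2+\kappa-\alpha}. \tag{3.2}$$

After a dilation, Lemma 2 applies to $v-ct$ with $\nu=2+\kappa$. Thus $v(y)=P(y)+O(\|y\|^{2+\kappa})$ for a polynomial $P$ of degree $\le2$.

The function $LP$ is constant, and $\langle Lv,\varphi^\lambda\rangle\to LP\int\varphi$ as $\lambda\to0$. Comparing with (3.2) gives $LP=c$. Finally, $v\le0=v(0)$ on $Q_r$ forces $\partial_tP\ge0$ and $D_x^2P\le0$. Hence $c\ge0$. ∎

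## 4. Proof of Theorem 1

Call a weakly admissible model *normalised* if (2.2) holds with $K=1$ whenever $y,z\in B_{10}$ and $Q_\lambda(z)\subset B_{10}$. Call a constant *universal* if it depends only on $d,\alpha,\gamma,k$ and $\psi$. The following existence statement is proved in Section 5.

**Proposition 4 (barriers).** *There is a universal $C_1\ge1$ with the following property. Suppose that the model is normalised and $C_1\|\sigma\|_{C_b^k}\le1$. Let $\phi$ be a polynomial of degree $\le2$ whose non-constant coefficients lie in $[-2,2]$. Then there is a solution $W$ on $B_2$ with drift $L\phi$ such that $|w-\phi|\le C_1\|\sigma\|_{C_b^k}$.*

The constant term of $\phi$ is arbitrary.

Now let $U$ be as in Theorem 1. Define $C_0$, $r_0$ and $T_0$ by
$$C_0=3(2d+1)C_1(1+\|\sigma\|_{C_b^k}),\qquad C_0Kr_0^\alpha=\tfrac1{40},\qquad T_0=100r_0^2 .$$
Then $r_0\le\frac1{40}$ and $T_0\le\frac1{16}$. The next statement says that, at a maximum, the noise acts on scale $r$ like a forcing of size $Kr^{\alpha-2}$, however large $u$ is.

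**Proposition 5.** *Let $z=(t,x)\in O$, $r>0$ and $q\in\mathbb R$ satisfy*

$$r\le r_0,\qquad100r^2\le\min(t,1-t),\qquad r^2|q|\le1. \tag{4.1}$$

*Suppose that $u(t',x')\le u(z)+q(t'-t)$ on $Q_r(z)$. Then some $z'\in Q_r(z)$ satisfies*
$$u(z')\ge u(z)-2\qquad\text{and}\qquad b(u(z'))\ge q-C_0Kr^{\alpha-2}.$$

*Proof.* We first rescale. Put $Sy=z+ry$ and $D\tau=r^{|\tau|}K^{n(\tau)}\tau$, and define
$$\tilde\Pi_y\tau=(\Pi_{Sy}D^{-1}\tau)\circ S,\qquad\tilde\Gamma_{yy'}=D\,\Gamma_{Sy,Sy'}D^{-1},\qquad\tilde U=DU\circ S .$$
The map $D$ is multiplicative and satisfies $D\mathcal I=r^2\mathcal ID$. Hence $(\tilde\Pi,\tilde\Gamma)$ is a weakly admissible model. It is normalised, by (2.2) and (4.1).

Moreover $r^2D(\Xi\hat\sigma(a))=Kr^\alpha\,\Xi\hat\sigma(Da)$, and $\tilde{\mathcal R}(DF\circ S)=(\mathcal RF)\circ S$ by uniqueness of the reconstruction. So $\tilde U$ is a solution with nonlinearity $Kr^\alpha\sigma$ and drift $r^2b(\tilde u)$, where $\tilde u=u\circ S$.

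For the rest of this proof, $(t,x)$ are the rescaled coordinates. Put $\delta=C_1Kr^\alpha(1+\|\sigma\|_{C_b^k})\in(0,\frac13]$ and
$$\phi(t,x)=\tilde u(0)-\delta+r^2qt+3\delta(|x|^2-t).$$
Proposition 4 gives a solution $W$, for the rescaled model and nonlinearity, with drift $L\phi$ and $|w-\phi|\le\delta$. Thus $w(0)\le\tilde u(0)$, and $w\ge\tilde u(0)-2$ on $Q_1$. On the bottom and sides of $Q_1$ we have $|x|^2-t\ge1$, so there
$$w\ge\tilde u(0)+r^2qt+\delta>\tilde u .$$

The compact set $Q_1\cap\{\tilde u\ge w\}$ contains $0$. Let $y$ be a point of this set with least time coordinate. It is not on the bottom or sides of $Q_1$. By continuity, $\tilde u\le w$ on a small backward cylinder at $y$, and $\tilde u(y)=w(y)$. Lemma 3 gives
$$r^2b(\tilde u(y))\ge L\phi=r^2q-3(2d+1)\delta=r^2q-C_0Kr^\alpha .$$
Take $z'=Sy$. ∎

*Proof of Theorem 1.* The function $-U$ solves (1.1) with nonlinearity $-\sigma(-\,\cdot)$. So it suffices to bound $u$ from above.

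Choose $M_1=M_1(m,|\beta|)\ge1$ such that $b(v)\le-\frac12M^m$ whenever $M\ge M_1$ and $v\ge M-2$. Let $\Phi$ be a $C^1$ function of time. Proposition 5 gives:

> **(★)** Suppose that $z=(t,x)$ maximises $u-\Phi$ on $Q_r(z)$, that $u(z)\ge M_1$, that $\Phi'\ge q$ on $[t-r^2,t]$, and that (4.1) holds. Then $q+\frac12u(z)^m\le C_0Kr^{\alpha-2}$.

*Step 1: intervals of length $T_0$.* Let $0\le s\le1-T_0$ and
$$N=\max\Big(M_1,\ \limsup_{t\downarrow s}\max_xu(t,x)\Big).$$
We claim that

$$u\le N+40/\alpha\qquad\text{on }(s,s+T_0)\times\mathbb R^d. \tag{4.2}$$

Put
$$R(t)=\tfrac1{10}\min(t-s,\,s+T_0-t)^{1/2},\qquad\Phi(t)=4C_0K\int_s^tR(t')^{\alpha-2}\,dt' .$$
Then $R\le r_0$ and $0\le\Phi\le4C_0K\cdot\frac{400}\alpha r_0^\alpha=40/\alpha$.

Suppose that $u-\Phi>N$ at some point with time $T<s+T_0$. By periodicity and the definition of $N$, the function $u-\Phi$ attains its maximum over $(s,T]\times\mathbb R^d$ at some $z=(t,x)$. There $u(z)>M_1$.

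Take $r=R(t)$ and $q=C_0Kr^{\alpha-2}$, so that (4.1) holds. On $[t-r^2,t]$ we have $R\le2r$, and hence $\Phi'\ge q$. Now (★) gives $u(z)^m\le0$, a contradiction. This proves (4.2), and the case $s=0$ gives (1.3).

*Step 2: coming down from infinity.* Fix $s\in(0,1-T_0)$ and put
$$M_0=\max(M_1,r_0^{-2/m}),\qquad\Phi(t)=A(t-s)^{-\frac1{m-1}} .$$
Here $A=A(m)$ is so large that
$$A^{m-1}\ge100\qquad\text{and}\qquad\frac{2^{m/(m-1)}A^{1-m}}{m-1}\le\frac14 .$$

The function $u-\Phi$ attains its maximum over $(s,1-T_0]\times\mathbb R^d$ at some $z=(t,x)$. Suppose that this maximum exceeds $M_0$. Then $M:=u(z)\ge\max(M_0,\Phi(t))$.

Take $r=M^{-m/2}\le r_0$ and $q=-\frac14M^m$. We have $t-s\ge(A/M)^{m-1}\ge100r^2$, so (4.1) holds. On $[t-r^2,t]$ we have $\Phi\le2^{1/(m-1)}M$, and hence
$$\Phi'=-\frac{A^{1-m}}{m-1}\Phi^m\ge q .$$
Now (★) gives $\frac14M^m\le C_0Kr^\alpha M^m\le\frac1{40}M^m$, a contradiction.

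Letting $s\downarrow0$, we obtain $u(t,x)\le M_0+At^{-1/(m-1)}$ for $t\le1-T_0$. The remaining times are covered by (4.2) with $s=1-T_0$. Since $r_0^{-2/m}=(40C_0K)^{2/(\alpha m)}$, this proves (1.2). ∎

## 5. Construction of the barriers

In this section the model is normalised, and implicit constants are universal unless indicated. The first lemma only converts (2.2) into the usual model bounds. The telescoping in its proof is taken from [CZ].

**Lemma 6.** *The bound on $\Gamma$ in (2.1) holds on $B_{10}$ for the symbols of $\mathcal F$, and for products of at most two symbols of $\mathcal A_{<\gamma}$. The bound on $\Pi$ holds on $B_6$ for the symbols of $\mathcal F$. The constants are universal.*

*Proof.* Every factor $\mathcal I\tau$ occurring in these symbols has $|\tau|<0$. For such $\tau$, (2.2) gives $[\Gamma_{yz}\mathcal I\tau]_h\le h^2[\Gamma_{yz}\tau]_h+Ch^{|\tau|+2}$. The bound on $\Gamma$ follows by multiplicativity and induction.

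Consequently the first estimate of (2.3) holds with $\psi$ in place of $\varphi$, whenever $z\in B_{10}$ and $Q_\lambda(y)\subset B_{10}$. Let $z\in B_6$, $\omega=\psi*\psi(-\,\cdot)$ and $\omega_n=\omega^{2^{-n}\lambda}$. Then
$$\varphi_z^\lambda=\omega_1*\omega_0*\varphi_z^\lambda+\sum_{n\ge1}\omega_n*(\omega_{n+1}-\omega_{n-1})*\varphi_z^\lambda .$$
The kernel $\omega_{n+1}-\omega_{n-1}$ is even and has integral zero, so its convolution with $\varphi_z^\lambda$ has $L^1$ norm $\lesssim4^{-n}$. Since $\omega_n$ contains a factor $\psi^{2^{-n}\lambda}$, we can write
$$\varphi_z^\lambda=\sum_{n\ge1}\int g_n(y)\,\psi_y^{2^{-n}\lambda}\,dy,\qquad\|g_n\|_{L^1}\lesssim4^{-n},\qquad\operatorname{supp}g_n\subset B_{7\lambda/2}(z).$$
Therefore $|\langle\Pi_z\tau,\varphi_z^\lambda\rangle|\lesssim\sum_n4^{-n}(2^{-n}\lambda)^{\alpha-2}\lambda^{|\tau|+2-\alpha}\lesssim\lambda^{|\tau|}$. ∎

**Lemma 7 (products and composition).** *Let $V,V'\in\mathcal D^\gamma(B_3)$ take values in $\mathcal A_{<\gamma}$. Then $\|\pi(VV')\|_\gamma\lesssim\|V\|_\gamma\|V'\|_\gamma$. If $\|V\|_\gamma\le\Lambda$, then*
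$$\sup_{c\in\mathbb R}\|\hat\sigma(c\mathbf 1+V)\|_\gamma\lesssim_\Lambda\|\sigma\|_{C_b^k}.$$

*Proof.* The supremum parts of the norms are immediate. For the increments write $\Gamma=\Gamma_{yz}$. We have
$$VV'(y)-\Gamma(VV'(z))=(V(y)-\Gamma V(z))\,V'(y)+\Gamma V(z)\,(V'(y)-\Gamma V'(z)).$$
In the norm $[\cdot]_h$, the right side is $\lesssim h^\gamma\|V\|_\gamma\|V'\|_\gamma$. The terms removed by $\pi$ have degree $\ge\gamma$, so they obey the same bound, both before and after applying $\Gamma$. This proves the first claim.

For the second, take $\|\sigma\|_{C_b^k}=1$, and put $W=c\mathbf 1+V$ and $w=W_{\mathbf 1}$. Fix $z$, and let $p$ be the Taylor polynomial of $\sigma$ at $w(z)$ of order $k-1$. Then
$$\hat p(W)=\pi\sum_{j<k}\frac{\sigma^{(j)}(w(z))}{j!}\big(V-V_{\mathbf 1}(z)\mathbf 1\big)^j$$
has norm $\lesssim_\Lambda1$ by the first claim. It agrees with $\hat\sigma(W)$ at $z$.

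At $y$, both $|w(y)-w(z)|$ and $[W(y)-w(y)\mathbf 1]_h$ are $\lesssim_\Lambda h^\alpha$. Hence
$$[\hat\sigma(W(y))-\hat p(W(y))]_h\lesssim_\Lambda\sum_{j<k}|(\sigma-p)^{(j)}(w(y))|\,h^{j\alpha}\lesssim_\Lambda h^{k\alpha}\le h^\gamma .$$
Together these give $[\hat\sigma(W(y))-\Gamma\hat\sigma(W(z))]_h\lesssim_\Lambda h^\gamma$. ∎

**Lemma 8 (integration).** *Let $F\in\mathcal D^{\kappa/2}(\mathbb R^{1+d})$ take values in $\mathcal F$ and vanish outside $B_3$. There is a function*
$$\mathcal PF=v\mathbf 1+v'\cdot X+\pi\mathcal IF\qquad\text{on }B_3,$$
*linear in $F$, such that $Lv=\mathcal RF$ and $\|\mathcal PF\|_\gamma\lesssim\|F\|_{\kappa/2}$.*

*Proof.* Take $\|F\|_{\kappa/2}=1$. The distribution $\mathcal RF$ is supported in $\overline{B_3}$. By Lemma 6 and the reconstruction theorem, $|\langle\mathcal RF,\varphi_y^\lambda\rangle|\lesssim\lambda^{\alpha-2}$ for all $y$. So by (3.1), $v=G*\mathcal RF$ is continuous and $|v|\lesssim1$.

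Write $F=F_-+F_+$, where $F_-$ is the part of degree $<\gamma-2$. Then $\pi\mathcal IF=\mathcal IF_-$. For $z\in B_3$, weak admissibility gives
$$L\big(v-\Pi_z\mathcal IF_-(z)\big)=\big(\mathcal RF-\Pi_zF(z)\big)+\Pi_zF_+(z).$$
The function $v-\Pi_z\mathcal IF_-(z)$ is $O(1)$ on $B_2(z)$ and equals $v(z)$ at $z$. By (2.3), Lemma 2 applies to it, centred at $z$, with $\nu=\gamma$. We obtain a vector $v'(z)=O(1)$ such that $V=v\mathbf 1+v'\cdot X+\mathcal IF_-$ satisfies

$$|v-\Pi_zV(z)|\lesssim\|\cdot-z\|^\gamma\qquad\text{on }B_1(z). \tag{5.1}$$

Since $\gamma>1$, this determines $v'(z)$ uniquely. So $\mathcal PF:=V$ is linear in $F$.

It remains to bound $E=V(y)-\Gamma_{yz}V(z)$. As $V$ is bounded, we may assume $h<\frac12$. Write $E=E_0+E_1$, where $E_0$ is a combination of $\mathbf 1,X_1,\dots,X_d$ and
$$E_1=\mathcal I\big(F_-(y)-\Gamma_{yz}F_-(z)\big).$$
Using $F_-=F-F_+$, we get $[E_1]_h\lesssim h^2(h^{\kappa/2}+h^{\gamma-2})\lesssim h^\gamma$. Hence $\Pi_yE_1=O(h^\gamma)$ on $B_h(y)$.

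By (5.1), $\Pi_yE=\Pi_yV(y)-\Pi_zV(z)$ is also $O(h^\gamma)$ on $B_h(y)$. So the affine function $\Pi_yE_0$ is $O(h^\gamma)$ on that ball, which means that $[E_0]_h\lesssim h^\gamma$. ∎

*Proof of Proposition 4.* For smooth $g$ write $\bar g=g\mathbf 1+\nabla_xg\cdot X$. Fix $\chi_1\in C_c^\infty(B_{5/2})$ equal to $1$ on $B_2$. Let $\mathcal B$ be the set of $\mathcal A_{<\gamma}$-valued $V\in\mathcal D^\gamma(B_3)$ with $\|V\|_\gamma\le1$. For $V\in\mathcal B$ put
$$F_V=\Xi\,\pi\big(\bar\chi_1\,\hat\sigma(\bar\phi+V)\big),$$
extended by zero outside $B_3$.

We have $\|\bar\phi-\phi(0)\mathbf 1\|_\gamma\lesssim1$ on $B_3$, and multiplication by $\Xi$ is an isometry from $\mathcal D^\gamma$ to $\mathcal D^\kappa$. So Lemma 7 gives $\|F_V\|_\kappa\lesssim\|\sigma\|_{C_b^k}$. By Lemma 8, there is a universal $C_1\ge1$ such that

$$\|\mathcal PF_V\|_\gamma\le C_1\|\sigma\|_{C_b^k}. \tag{5.2}$$

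Thus $V\mapsto\mathcal PF_V$ maps $\mathcal B$ into itself when $C_1\|\sigma\|_{C_b^k}\le1$.

The set $\mathcal B$ is convex, bounded and closed under uniform convergence. By the bound on $\Gamma$, its elements are uniformly Hölder continuous. So $\mathcal B$ is compact in the supremum norm.

The map is continuous in that norm. Indeed, if $V_n\to V$ uniformly in $\mathcal B$, then $F_{V_n}-F_V$ tends to $0$ uniformly and is bounded in $\mathcal D^\kappa$. Treating $h\le h_0$ and $h>h_0$ separately gives
$$\limsup_n\|F_{V_n}-F_V\|_{\kappa/2}\lesssim h_0^{\kappa/2}\qquad\text{for every }h_0\in(0,1).$$
So Lemma 8 gives $\mathcal PF_{V_n}\to\mathcal PF_V$.

By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. Let $V=\mathcal PF_V$ and $W=\bar\phi+V$. On $B_2$ we have $F_V=\Xi\hat\sigma(W)$. Hence on $B_2$, $W$ is coherent and
$$Lw=L\phi+\mathcal R(\Xi\hat\sigma(W)).$$
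The bound on $w-\phi$ follows from (5.2). ∎

This completes the proof of Theorem 1.

## 6. The model norm when $2/\alpha$ is an integer

The norm [EW, (2.14)] is the best $K$ in (2.2), with the supremum taken over trees of strictly negative degree. The reason given in [EW, Remark 2.2] is that only such trees occur. If $2/\alpha\notin\mathbb N$, no noise tree has degree zero, so this agrees with our convention.

If $n=2/\alpha\in\mathbb N$, trees of degree zero occur in $\Xi\hat\sigma(U)$ for every $\gamma$. The proof in [EW] bounds them by the model norm; see (3.28) and (3.34) there. They must indeed be counted, as they are in (2.2), since otherwise no bound of this kind holds.

To see this, let $\tau_0=\Xi(\mathcal I\Xi)^{n-1}$ and let $A\ge1$. Define a model as follows.

- The map $\Gamma_{yz}$ only translates the polynomial decorations.
- If $\tau$ is $\tau_0$ with polynomial decorations adding up to $\ell$, then $\Pi_z\tau=A(\cdot-z)^\ell$.
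- On all other non-polynomial symbols, $\Pi_z\tau=0$.

This model is weakly admissible, and trees of negative degree contribute nothing to its norm. For constant $u$, equation (1.1) reads
$$0=b(u)+\frac{A}{(n-1)!}\,\sigma(u)^{n-1}\sigma^{(n-1)}(u).$$
For $\sigma=2+\sin$ and large $A$, the intermediate value theorem gives solutions of order $A^{1/m}$. These are unbounded as $A\to\infty$.

In our sense this model has size $K=A^{1/n}$, and $A^{1/m}=K^{2/(\alpha m)}$. So the exponent in (1.2) is sharp for these values of $\alpha$.
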